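\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\overline{\mathfrak{p}}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fqb}{{\overline{\mathfrak{q}}}}
\newcommand{\fP}{\mathfrak{P}}
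\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Signed diagonal cycles at arbitrary non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso, B\"uy\"ukboduk, Cauchi and Lei attached signed diagonal classes to a $p$-ordinary form $f$, a non-ordinary form $g$ and a Hecke character of an imaginary quadratic field $K$, and proposed a Perrin-Riou-style main conjecture for them. For non-torsion classes they obtained one inclusion, assuming that $a_p(g)=0$ and that the Galois image is big. We prove this inclusion for every non-ordinary $g$. The only condition on the Galois image is the residual irreducibility under which the conjecture is stated, and after inverting $p$ it suffices that $f$ not have CM by $K$. We also exhibit a trivial zero of the $\sharp$-class, which sharpens the inclusion and shows that the conjecture is false as stated.
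\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and choose embeddings of $\overline\QQ$ into $\mathbb{C}$ and $\overline\QQ_p$. Let $K$ be an imaginary quadratic field in which $(p)=\fp\fpb$ splits, with $\fp$ induced by the $p$-adic embedding, and whose class number $h_K$ is prime to $p$.

Diagonal cycles on triple products of modular curves vary in Hida families \cite{DR,BSV}. When one of the families has CM by $K$, Alonso, Castella and Rivero \cite{ACR} made them into an anticyclotomic Euler system for the product of two ordinary forms. Alonso, B\"uy\"ukboduk, Cauchi and Lei \cite{ABCL} then allowed one form $g$ to be non-ordinary. Using Sprung's matrices \cite{Sprung}, they produced two bounded Euler systems and formulated a main conjecture for each. Their theorem towards it requires $a_p(g)=0$ and a big image hypothesis, and it rests on unpublished work of Jetchev, Nekov\'a\v{r} and Skinner \cite{JNS}.

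In this article we remove these restrictions (Theorems~\ref{thmA} and~\ref{thmB}), and we give a counterexample to the conjecture itself (Theorem~\ref{thmC}).

\subsection{The signed main conjecture}\label{sec:setting}

Let $f$ and $g$ be cuspidal eigenforms of weight two and level $\Gamma_1(N)$, where $p\nmid N$, with characters $\chi_f$ and $\chi_g$. Suppose that $f$ is ordinary at $p$ and that $g$ is not. Let $\psi$ be a Hecke character of $K$ of infinity type $(-1,0)$ whose theta series $\theta_\psi$ has level dividing $N$ and character $(\chi_f\chi_g)^{-1}$. This is the conjugate self-dual crystalline setting of \cite[\S5]{ABCL}, where $\psi$ is called $\varphi_0$.

Let $L/\QQ_p$ be a sufficiently large finite extension, with integers $\cO$ and residue field $\FF$. Write $T_f^*$ and $T_g^*$ for the cohomological lattices attached to $f$ and $g$, and $c$ for complex conjugation. Let $\Gamma$ be the Galois group of the anticyclotomic $\ZZ_p$-extension of $K$, let $\Lambda=\cO[[\Gamma]]=\cO[[X]]$, and let $\kappa:G_K\to\Lambda^\times$ be the tautological character. Identifying $\psi$ with its $p$-adic avatar, put
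\[
M=T_f^*\otimes T_g^*(\psi^c)(2),\qquad \overline M=M\otimes\FF,\qquad \bT=M\otimes\Lambda(\kappa^{-1}).
\]
Let $K[m]$ be the maximal $p$-extension of $K$ in the ring class field of conductor $m$. For $\bullet\in\{\sharp,\flat\}$ and $m$ a square-free product of split primes not dividing $Np$, the signed diagonal class of \cite{ABCL} is an element $z_m^\bullet\in H^1(K[m],\bT)$. We abbreviate $z^\bullet=z_1^\bullet$. We write $\fS_\bullet$ for the compact signed Selmer group and $\fX_\bullet$ for the dual of the discrete one. They are denoted by $H^1_{\bullet,\bullet}(K[p^\infty],M)$ and $X_{\bullet,\bullet}(K[p^\infty],A)$ in \cite[\S5.3]{ABCL}, and are recalled in \S\ref{sec:coleman}.

\begin{conjecture*}[{\cite[\S1.2.5]{ABCL}}]
Suppose that $\overline M$ is absolutely irreducible. Then $z^\bullet$ is a non-torsion element of $\fS_\bullet$, the modules $\fS_\bullet$ and $\fX_\bullet$ have rank one, and
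$\Char_\Lambda(\fX_{\bullet,\tors})=\Char_\Lambda(\fS_\bullet/\Lambda z^\bullet)^2$.
\end{conjecture*}

\subsection{Main results}

\subsubsection{}
The containment $z^\bullet\in\fS_\bullet$ is proved in \cite{ABCL} only for $a_p(g)=0$. Remark~5.9 there proposes to reach the general case by varying $f$ and $g$ in families and using an explicit reciprocity law. It turns out that a local argument suffices.

\begin{lthm}[Corollary~\ref{cor:local}]\label{thmA}
For all $m$ and both signs, $z_m^\bullet$ satisfies the $\bullet$-local conditions at $\fp$ and $\fpb$. In particular, $z^\bullet\in\fS_\bullet$.
\end{lthm}

For the local properties of $\sharp/\flat$ Heegner classes, see \cite{CCSS} and \cite[\S9]{BBL}.

\subsubsection{}
Our main theorem is the following.

\begin{lthm}[Theorem~\ref{thm:main}]\label{thmB}
Suppose that $f$ does not have CM by $K$ and that $z^\bullet$ is not $\Lambda$-torsion. Then $\fS_\bullet$ and $\fX_\bullet$ have rank one, and
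\begin{equation}\label{eq:main}
\Char_\Lambda(\fX_{\bullet,\tors})\supseteq\Char_\Lambda(\fS_\bullet/\Lambda z^\bullet)^2
\end{equation}
in $\Lambda[1/p]$. If $\overline M$ is absolutely irreducible (equivalently, if $T_f^*\otimes\FF$ is absolutely irreducible over $K$), then \eqref{eq:main} holds in $\Lambda$.
\end{lthm}

Theorem~D of \cite{ABCL} gives the integral statement under four more hypotheses: $a_p(g)=0$, a local condition $(\mathbf H^0_-)$, and two conditions $(\mathbf{BI}_1)$ and $(\mathbf{BI}_2)$ on the Galois image. Of these, $(\mathbf H^0_-)$ and $(\mathbf{BI}_2)$ are harmless (cf.\ Lemma~\ref{lem:galois}). Condition $(\mathbf{BI}_1)$ is a real restriction. It asks for a Galois element that fixes the ray class field $K(p^\infty)$ and whose coinvariants on $M$ are free of rank one. It always fails when $f$, $g$ and $\theta_\psi$ come from elliptic curves over $\QQ$ and $\cO_K^\times=\{\pm1\}$, because $G_{K(p^\infty)}$ then acts through $\mathrm{SO}_4$.

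\subsubsection{}
Let $\alpha_f$ and $\alpha_\psi$ be the unit roots of the Hecke polynomials of $f$ and $\theta_\psi$ at $p$. Consider the condition
\begin{itemize}
\item[(\textbf{TZ})] $\chi_f=\chi_g=1$ and $a_p(g)=\alpha_f/\alpha_\psi+\alpha_\psi/\alpha_f$.
\end{itemize}

\begin{lthm}[Theorem~\ref{thm:zero} and Corollary~\ref{cor:example}]\label{thmC}
Assume \textup{(\textbf{TZ})}. Then $z^\sharp\in X\fS_\sharp$, and Theorem~\ref{thmB} holds for $\bullet=\sharp$ with \eqref{eq:main} strengthened to
\[
X^2\Char_\Lambda(\fX_{\sharp,\tors})\supseteq\Char_\Lambda(\fS_\sharp/\Lambda z^\sharp)^2.
\]
As a consequence the Conjecture is false, even after inverting $p$, for $\bullet=\sharp$, $p=5$, $K=\QQ(i)$ and $(f,g,\theta_\psi)$ attached to elliptic curves of conductors $43$, $53$ and $32$.
\end{lthm}

The closest precedent is the extra zero for plus Heegner classes at \emph{inert} supersingular primes. It was observed by Bertolini, Longo and Venerucci \cite{BLV}, and Lei and Zhao \cite{LeiZhao} showed that it obstructs equality. Here $p$ is split, and the zero is caused by the Frobenius eigenvalues of the two ordinary factors.

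We do not prove that $z^\bullet$ is non-torsion, nor any inclusion opposite to \eqref{eq:main}. The counterexample needs neither.

\subsubsection{}
Theorem~\ref{thmA} comes from a rigidity property of Sprung's matrices (Proposition~\ref{prop:rigid}). The proof of Theorem~\ref{thmB} uses neither \cite{JNS} nor Kolyvagin derivatives. We lift $z^\bullet$ to tame anticyclotomic extensions, ramified at primes whose Euler factors are units. We choose these so that the matrix of the Selmer complex deforms, to first order, into the generic alternating matrix. The bound then follows from the coprimality of its submaximal Pfaffians.

The matrices are in the spirit of Mazur and Rubin \cite{MR}, their derivatives are Nekov\'a\v{r}'s height pairings \cite{Nek}, and the limit argument is that of Taylor and Wiles \cite{TW}. The preprint \cite{HR} also uses unit Euler factors and first-order Bockstein maps to avoid big image hypotheses, for higher-rank Euler systems, and we claim no priority for this strategy. In \S\ref{sec:bound} we prove in full the conjugate self-dual version needed here. From \cite{ABCL} we take only the construction of the classes and of the Coleman maps, with the properties listed in \S\S\ref{sec:classes}--\ref{sec:coleman} and \S\ref{sec:zero}.

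\section{Signed classes and signed Selmer groups}

\subsection{Galois representations}\label{sec:galois}

For $\sigma\in G_K$ put $\overline\sigma=c\sigma c$. Let $(\,,)$ be the tensor product of the determinant pairings on $T_f^*$ and $T_g^*$. Then $\langle x,y\rangle=(x,cy)$ is a perfect symmetric pairing $M\times M\to\cO(1)$ with $\langle\sigma x,\overline\sigma y\rangle=\sigma\langle x,y\rangle$. It extends bilinearly to every anticyclotomic twist of $M$, such as $\bT$. For a cocycle $y$ put $y^c(\sigma)=y(\overline\sigma)$. We obtain $\Lambda$-bilinear local pairings
\begin{equation}\label{eq:localpairing}
H^1(K_v,\bT)\times H^1(K_{\overline v},\bT)\longrightarrow\Lambda,\qquad (x,y)\longmapsto\inv_v(x\cup y^c).
\end{equation}
At $v\mid p$, the ordinary filtration of $T_f^*$ gives a subrepresentation $\sF^+M$ and a quotient $\sF^-M$, both of rank two. The submodules $\sF^+M$ at $\fp$ and at $\fpb$ annihilate each other.

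\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item[i)] Let $v\mid p$ and let $E/K_v$ be a finite $p$-extension. Then $H^0(E,-)$ and $H^2(E,-)$ vanish on $\sF^\pm\overline M$ and on $\overline M$.
\item[ii)] Some $\tau\in G_{K^{\rm ab}}$ acts as $1$ on $T_f^*$ and as $-1$ on $T_g^*$.
\item[iii)] Let $k$ be $\overline L$ or $\overline\FF$. Then $M\otimes k$ is irreducible if and only if $T_f^*\otimes k$ is irreducible over $K$.
\item[iv)] Let $k$ be the residue field of a height-one prime of $\Lambda$ and let $V=\bT\otimes_\Lambda k$. Then $V$ is not isomorphic to its conjugate $V^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Fontaine \cite[Theorem~2.6]{Edix}, $T_g^*\otimes\overline\FF$ is irreducible on a decomposition group $D$ at $p$. Inertia acts on it through $\theta\oplus\theta^p$, where $\theta$ has order $p^2-1$. Part (i) follows, using local duality for $H^2$. Since $\theta^{p-1}$ has order $p+1$, we also have
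\begin{equation}\label{eq:notwist}
(\theta\oplus\theta^p)\otimes\overline\chi_\cyc\not\simeq\theta\oplus\theta^p .
\end{equation}

For (ii), take the commutator of a Frobenius in $D\subset G_K$ with an inertia element on which $\theta$ has order $p^2-1$. It is unipotent on $T_f^*$, and its $\frac{p+1}2$-th power $\tau'$ acts as $-1$ on $T_g^*\otimes\FF$. Let $\tau$ be a limit point of the sequence $(\tau')^{p^j}$.

For (iii), put $W_f=T_f^*\otimes k$ and $W_g=T_g^*\otimes k$. Let $\delta_1,\delta_2$ be the constituents of $W_f|_D$. Their ratio is cyclotomic on inertia. By Schur's lemma and \eqref{eq:notwist}, $\mathrm{ad}^0W_g$ contains none of the characters $\delta_i/\delta_j$ of $D$. Hence $\Hom_D(\delta_i\otimes W_g,W_f\otimes W_g)=\Hom_D(\delta_i,W_f)$. Every proper non-zero $D$-stable subspace of $W_f\otimes W_g$ is therefore of the form $\ell\otimes W_g$ for a line $\ell$. It is $G_K$-stable exactly when $\ell$ is.

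For (iv), note that $V^c\simeq V\otimes\nu$ with $\nu=\kappa^2\psi/\psi^c$. If $k$ has characteristic $p$, then $\nu$ has infinite order, so the determinants differ. In characteristic zero, the ratio of the determinants of $\sF^+V$ and $\sF^-V$ has infinite order, so twisting by $\nu$ cannot exchange these two constituents. An isomorphism $V\simeq V\otimes\nu$ would thus give $W_g\simeq W_g\otimes\nu$ on $D$. As $\nu$ reduces to $\overline\chi_\cyc^{\pm1}$ on inertia, this contradicts \eqref{eq:notwist}.
\end{proof}

By (i), the hypotheses $(\mathbf H^0)$ and $(\mathbf H^0_-)$ of \cite{ABCL} always hold. It also follows that $H^1(E,\bT)$ and $H^1(E,\sF^\pm\bT)$ are free $\Lambda$-modules whose formation commutes with base change, and that they form a short exact sequence. For $E=K_v$ their ranks are $4$ and $2$.

Now let $v\nmid p$ and let $E/K_v$ be finite. By local--global compatibility \cite{Car}, the Weil--Deligne representation of $M[1/p]$ is pure of weight $-1$, so $H^i(E,M[1/p])=0$ for all $i$. Hence the modules $H^i(E,\bT)$ are torsion, and $H^0(E,\bT)=0$. If $v\nmid Np$, the quotient of $H^1(E,\bT)$ by its unramified part embeds in $\bT(-1)$, so it vanishes. Thus classes with values in $\bT$ are automatically unramified outside the set $S$ of primes above $Np$.

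\subsection{The signed diagonal classes}\label{sec:classes}

Put $\omega_n=(1+X)^{p^n}-1$ and $\Phi_n=\omega_n/\omega_{n-1}$, and set
\[
C_n=\begin{bmatrix}a_p(g)&1\\-\chi_g(p)\Phi_n&0\end{bmatrix},\qquad h_n=(s_n,t_n)=(1,0)\,C_n\cdots C_1,\qquad h_0=(1,0).
\]
For a $p$-power root of unity $\zeta$, we write $x(\zeta)$ for the specialisation at $X=\zeta-1$ of a power series or a cohomology class $x$.

Let $z_{n,m}\in H^1(K[mp^n],M)$, for $n\ge1$, be the diagonal classes of \cite[\S3.4]{ABCL}. The field $K[mp^{n+1}]$ is the $n$-th layer of the anticyclotomic tower over $K[m]$. We use the following three facts.
\begin{itemize}
\item[(Z1)] The classes $z_{n,m}$ come from Abel--Jacobi images of cycles, so they lie in $H^1_g$ at all places above $p$ \cite[Theorem~5.9]{NN}.
\item[(Z2)] For $n\geq0$, the image of $s_nz_m^\sharp+t_nz_m^\flat$ in $H^1(K[mp^{n+1}],M)$ is $z_{n+1,m}$. For $n\ge1$ this is the first row of the identity in \cite[Theorem~C]{ABCL}. For $n=0$ it follows from the second row, because restriction is injective.
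\item[(Z3)] We have $\cor_{K[mq]/K[m]}z^\bullet_{mq}=\mathcal P_q\,z^\bullet_m$ by \cite[Theorem~4.11]{ABCL}. Here, for $(q)=\fq\fqb$ and $y_\fq=\psi(\fq)\mathrm{Fr}_\fq/q$,
\[
\chi_g(q)\mathcal P_q=q\chi_f(q)\chi_g(q)(y_\fq^2+y_\fqb^2)-a_q(f)a_q(g)(y_\fq+y_\fqb)+\frac{a_q(f)^2}{q\chi_f(q)}+\frac{a_q(g)^2}{\chi_g(q)}-\frac{q^2+1}{q}.
\]
\end{itemize}

\subsection{Coleman maps and local conditions}\label{sec:coleman}

Put $M_\fpb=\sF^+M$ at $\fpb$ and $M_\fp=\sF^-M$ at $\fp$, and define $\bT_\fpb$ and $\bT_\fp$ in the same way. Both $M_v$ have Hodge--Tate weights $1$ and $0$, whereas $\sF^-M$ has weights $0$ and $-1$ at $\fpb$. The Frobenius slopes of these representations are not integers. By the dimension formulae of \cite[\S3]{BK}, their finite-order twists therefore satisfy $H^1_g=H^1_f$. Over $K_v$ this space is a line for $M_v$. For $\sF^-M$ at $\fpb$ it vanishes, over any finite $p$-extension.

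The $\Lambda$-linear Coleman maps
\[
\Col^\sharp_{v,m},\ \Col^\flat_{v,m}:H^1(K[m]_v,\bT_v)\longrightarrow\Lambda[\Gal(K[m]/K)]
\]
are defined in \cite[(5.1), (5.2)]{ABCL}. The definition says that the coordinates of the Perrin-Riou map are $Q_g^{-1}M_{\log,g}\,(\Col^\sharp_{v,m},\Col^\flat_{v,m})^t$. Here $Q_g$ is a constant matrix, and at a root of unity $\zeta$ of order $p^n>1$ the logarithmic matrix $M_{\log,g}$ is an invertible matrix times $(C_n\cdots C_1)(\zeta)$. The second row of this last product is zero. At $\zeta$, the Perrin-Riou map is $\exp^*$ followed by an invertible map \cite[Theorem~4.15]{LZ}. Consequently
\begin{equation}\label{eq:interp}
\bigl(s_n\Col^\sharp_{v,m}(x)+t_n\Col^\flat_{v,m}(x)\bigr)(\zeta)=0\quad\Longleftrightarrow\quad x(\zeta)\in H^1_f .
\end{equation}
This is the only property of the Coleman maps that we use.

\begin{defn}
Define submodules $\sL^\bullet_{v,m}\subseteq H^1(K[m]_v,\bT)$ as follows. At $\fpb$, take $\ker\Col^\bullet_{\fpb,m}$. At $\fp$, take the preimage of $\ker\Col^\bullet_{\fp,m}$. We omit $m$ when $m=1$, and we put $\sL^\bullet_v=H^1(K_v,\bT)$ for $v\nmid p$.
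\end{defn}

The group $\fS_\bullet$ consists of the classes in $H^1(K,\bT)$ that lie in every $\sL_v^\bullet$. The module $\fX_\bullet$ is the Pontryagin dual of the subgroup of $H^1(G_{K,S},\bT\otimes_\Lambda\Lambda^\vee)$ cut out at each $v\in S$ by the annihilator of $\sL^\bullet_{\overline v}$. On duals, $\Lambda$ acts by $(\lambda\phi)(x)=\phi(\lambda x)$. These are the groups of \cite[\S5.3]{ABCL}. Indeed, by \S\ref{sec:galois} the conditions $H^1_f$ imposed there away from $p$ are vacuous for $M$ and zero for $M\otimes\QQ_p/\ZZ_p$.

\section{Local properties of the signed classes}

\subsection{Quadratic relations along Sprung's matrices}

\begin{proposition}\label{prop:rigid}
Let $Q(s,t)=Q_0s^2+Q_1st+Q_2t^2$ with $Q_i\in\Lambda$. Suppose that $Q(h_n)(\zeta)=0$ for all large $n$ and all $\zeta$ of order $p^n$. Then $Q_0=Q_2=0$. If $a_p(g)\neq0$, then also $Q_1=0$.
\end{proposition}

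\begin{proof}
Write $a=a_p(g)$, $\chi=\chi_g(p)$ and $w=\ord_p(a)>0$. For $\zeta$ of order $p^n$ and $1\le i<n$ we have $\ord_p\Phi_i(\zeta)=p^{i-n}$. Moreover,
\[
h_n\adj(C_{n-1}\cdots C_1)=\chi^{n-1}\Phi_1\cdots\Phi_{n-1}\cdot(a,1).
\]
It follows that
\begin{equation}\label{eq:lower}
\|h_n(\zeta)\|>|p|.
\end{equation}

\emph{Case 1: $a=0$.} The vector $h_n$ is a multiple of $(1,0)$ for even $n$ and of $(0,1)$ for odd $n$. By \eqref{eq:lower}, both $Q_0$ and $Q_2$ have infinitely many zeros, so they vanish.

\emph{Case 2: $\frac12\le w<\infty$.} Put $\delta=w-\frac1{p+1}>0$. Let $r_i$ be the ratio of the first to the second entry of $(1,0)C_n\cdots C_i$ at $\zeta$. Then $r_n=a$ and $r_i=a-\chi\Phi_i(\zeta)/r_{i+1}$. Descending induction gives
\[
\ord_p(r_i)=(-1)^{n-i}\delta+\frac{p^{i-n}}{p+1},
\]
because for $i<n$ the right side equals $p^{i-n}-\ord_p(r_{i+1})$ and is smaller than $w$. With $e_n=\ord_p(\zeta-1)$, we obtain
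\begin{equation}\label{eq:ratio}
\ord_p(r_1)=(-1)^{n-1}\delta+\tfrac{p-1}{p+1}\,e_n .
\end{equation}
If $Q_i\ne0$, Weierstrass preparation gives $\ord_pQ_i(\zeta)=\mu_i+\lambda_ie_n$ for large $n$, with $\lambda_i\in\ZZ$.

Suppose that $Q\ne0$. For each large $n$, two non-zero terms of $Q_0(\zeta)r_1^2+Q_1(\zeta)r_1+Q_2(\zeta)$ have the same valuation. As $\frac{p-1}{p+1}\notin\ZZ$, formula \eqref{eq:ratio} shows that they can be adjacent terms for only finitely many $n$. Hence $2\ord_p(r_1)$ tends to $\mu_2-\mu_0$. This contradicts \eqref{eq:ratio}, since $\delta\neq0$.

\emph{Case 3: $w<\frac12$.} Let $\alpha\in\cO$ be the root of $Y^2-aY+\chi p$ of valuation $w$, and put
\[
\ell_n=\alpha^{-n}(1,\alpha^{-1})\,C_n\cdots C_1\in\alpha^{-n-1}\Lambda^2 .
\]
Since $\Phi_{n+1}\equiv p\pmod{\omega_n}$, we have $\ell_{n+1}-\ell_n\in\alpha^{-n-2}\omega_n\Lambda^2$. On each closed disc of radius less than $1$ we have $|\omega_n|=O(|p|^n)$. So $\ell_n$ converges to a pair $\ell$ of analytic functions on the open unit disc. For $\zeta$ of order $p^j$ with $1\le j\le n$,
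\[
\ell(\zeta)=\ell_n(\zeta)=\alpha^{-j}h_j(\zeta).
\]
By \eqref{eq:lower}, $\ell$ is unbounded and does not vanish at any of these points.

It does not vanish elsewhere either. Indeed, $\Phi_{n+i}=\Phi_i\circ\omega_n$ gives
\[
\ell=\alpha^{-n}(\ell\circ\omega_n)\,C_n\cdots C_1 .
\]
At any other point the matrices $C_i$ are invertible, and $\ell\circ\omega_n$ tends to $\ell|_{X=0}=(1,\alpha^{-1})$.

After multiplying $Q$ by a fixed $\omega_{n_0}$, we may assume that $Q(\ell_n)$ vanishes at all roots of $\omega_n$, for every $n$. Then $Q(\ell_n)\in\alpha^{-2n-2}\omega_n\Lambda$. As $2w<1$, we get $Q(\ell)=0$ in the limit.

Suppose that $Q\ne0$. After an $L$-linear change of the variables $s,t$, both outer coefficients of $Q$ are non-zero. In these coordinates, every zero of one entry of $\ell$ is a zero of one of the outer coefficients. So each entry of $\ell$ has finitely many zeros on the open disc, and is therefore bounded. This is a contradiction.
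\end{proof}

\subsection{Consequences for the local conditions}

Let $v\mid p$. Call a pair $x^\sharp,x^\flat\in H^1(K[m]_v,\bT)$ \emph{geometric} if $(s_nx^\sharp+t_nx^\flat)(\zeta)\in H^1_g$ for all $n\ge1$ and all $\zeta$ of order $p^n$.

\begin{proposition}\label{prop:geometric}
If $(x^\sharp,x^\flat)$ is geometric, then $x^\bullet\in\sL^\bullet_{v,m}$ for both signs.
\end{proposition}

\begin{proof}
First let $v=\fpb$, and let $\lambda$ be a linear form on the free $\Lambda$-module $H^1(K[m]_\fpb,\sF^-\bT)$. The specialisations of $\sF^-\bT$ at $\zeta$ have $H^1_g=0$. So Proposition~\ref{prop:rigid} applies to $(\lambda(x^\sharp)s+\lambda(x^\flat)t)^2$ and gives $\lambda(x^\bullet)=0$. Thus $x^\bullet\in H^1(K[m]_\fpb,\bT_\fpb)$.

For either $v$, we may now form
\[
Q(s,t)=(s\Col_{v,m}^\sharp+t\Col_{v,m}^\flat)(sx^\sharp+tx^\flat).
\]
By \eqref{eq:interp}, each coordinate of $Q$ in $\Lambda[\Gal(K[m]/K)]$ satisfies the hypothesis of Proposition~\ref{prop:rigid}. The outer coefficients of $Q$ are $\Col_{v,m}^\sharp(x^\sharp)$ and $\Col_{v,m}^\flat(x^\flat)$, so these vanish.
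\end{proof}

\begin{corollary}\label{cor:local}
We have $\res_v(z_m^\bullet)\in\sL^\bullet_{v,m}$ for $v\mid p$. In particular, $z^\bullet\in\fS_\bullet$.
\end{corollary}

\begin{proof}
By (Z1) and (Z2), the localisations of $(z_m^\sharp,z_m^\flat)$ are geometric.
\end{proof}

The same argument gives self-orthogonality. For another approach, in the case of a single form, see \cite[\S2.2]{LeiZhao}.

\begin{proposition}\label{prop:orth}
For $v\in S$, the quotient $H^1(K_v,\bT)/\sL_v^\bullet$ is torsion-free. Its rank is $3$ at $\fpb$, $1$ at $\fp$ and $0$ otherwise. The modules $\sL^\bullet_v$ and $\sL^\bullet_{\overline v}$ are orthogonal under \eqref{eq:localpairing}.
\end{proposition}

\begin{proof}
Away from $p$ this is clear, as $H^1(K_v,\bT)$ is torsion.

Let $v\mid p$. We claim that $\Col_v=(\Col_v^\sharp,\Col_v^\flat)$ is injective. If $\Col_v(x)=0$, then \eqref{eq:interp} shows that $Xx\in\varprojlim H^1_f(E_n,M_v)$. Here the $E_n$ are the layers of the local anticyclotomic tower $E_\infty$, a ramified $\ZZ_p$-extension. The Tate dual of $M_v$ is crystalline of weights $0,1$ and has no unramified quotient. It is therefore the Tate module of a formal group $\mathcal G$. By Coates and Greenberg \cite[Corollary~3.2]{CG}, $H^1(E_\infty,\mathcal G(\overline\m))=0$. The Kummer map to $H^1(E_\infty,\mathcal G[p^\infty])$ is thus surjective, and by local duality the inverse limit is zero. This proves the claim. Since $H^1(K_v,\bT_v)$ has rank two, each $\Col^\bullet_v$ is non-zero, and the assertions about the quotient follow.

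The pairing of $\sL_\fpb^\bullet$ with $\sL_\fp^\bullet$ factors through $H^1(K_\fpb,\bT_\fpb)\times H^1(K_\fp,\bT_\fp)$. By the claim, the pairing on this product has the form
\[
(x,y)\longmapsto\sum_{i,j\in\{\sharp,\flat\}}B_{ij}\Col^i_\fpb(x)\Col^j_\fp(y),\qquad B_{ij}\in\mathrm{Frac}\,\Lambda .
\]
For $\zeta$ of large order $p^n$, both maps $\Col_v$ specialise to isomorphisms. By \eqref{eq:interp}, they send $H^1_f$ to the line spanned by $(t_n,-s_n)(\zeta)$. The two lines $H^1_f$ are orthogonal \cite[Proposition~3.8]{BK}, so
\[
\bigl(B_{\flat\flat}s_n^2-(B_{\sharp\flat}+B_{\flat\sharp})s_nt_n+B_{\sharp\sharp}t_n^2\bigr)(\zeta)=0 .
\]
After clearing denominators, Proposition~\ref{prop:rigid} gives $B_{\sharp\sharp}=B_{\flat\flat}=0$. This is the required orthogonality.
\end{proof}

\section{Selmer bounds from tame norms}\label{sec:bound}

In this section we fix the sign $\bullet$ and drop it from the notation.

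\begin{defn}
A prime $q\nmid Np$ is \emph{auxiliary} if it splits in $K$, if $q\equiv1\pmod p$, and if the Frobenius elements at both primes above $q$ act as $1$ on the reductions of $T_f^*$ and $\psi$ and as $-1$ on the reduction of $T_g^*$.

An extension $F/K$ is \emph{admissible} if $F\subseteq K[m]$ for a square-free product $m$ of auxiliary primes, and every prime of $S$ splits completely in $F$. For such $F$, let $\fS(F)\subseteq H^1(F,\bT)$ consist of the classes lying in $\sL_v$ at every place above each $v\in S$.
\end{defn}

\begin{theorem}\label{thm:bound}
Let $z\in\fS$ be non-zero, and suppose that $z\in\cor_{F/K}\fS(F)$ for every admissible $F$. Let $\fP$ be a height-one prime of $\Lambda$ with residue field $k$, such that $V=\bT\otimes_\Lambda k$ is absolutely irreducible. Then $\fS$ and $\fX$ have rank one, and
\[
\length_\fP(\fX_\tors)\le2\length_\fP(\fS/\Lambda z).
\]
\end{theorem}

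The proof occupies the rest of the section. Write $\fP=(\pi)$, and let $(\cO',\m')$ be the normalisation of $\Lambda/\fP$. The field $k$ may have characteristic $p$.

\subsection{Selmer complexes}

Let $v\in S$. Since $H^0(K_v,\bT)=0$, a finite free resolution of $\sL_v$ gives a complex $U_v$ in degrees $\le1$, together with a map $i_v:U_v\to C^*(K_v,\bT)$ to continuous cochains which identifies $H^1(U_v)$ with $\sL_v$.

Let $F\subseteq K[m]$ be admissible, with Galois group $\Delta$. Let $\Sigma$ be the set of primes above $m$, put $G=G_{K,S\cup\Sigma}$, and set $U_v=0$ for $v\in\Sigma$. For a finitely generated $\Lambda[\Delta]$-module $R$, put $T_R=\bT\otimes_\Lambda R$, where $G$ acts on $R$ through the inverse of $G\to\Delta$. This action is trivial on the decomposition groups at $S$. So we may define
\[
\cC(R)=\mathrm{Cone}\Bigl(C^*(G,T_R)\oplus\bigoplus_vU_v\otimes_\Lambda R\longrightarrow\bigoplus_{v\in S\cup\Sigma}C^*(K_v,T_R)\Bigr)[-1],
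\]
with differential $d(x,u,\mu)=(dx,du,(\res_vx-i_vu_v-d\mu_v)_v)$. The subcomplex $u=0$ computes the compactly supported cohomology $H^*_c(G,T_R)$.

We use the standard formalism of such complexes \cite[Chapters~5--7]{Nek}. The complex $\cC(\Lambda[\Delta])$ is perfect, and $\cC(R)$ is naturally its derived tensor product with $R$ \cite[Proposition~1.6.5]{FK}. The local complexes at $\Sigma$ are acyclic, because Frobenius acts there as $-1$ on $\overline M$ and on $\overline M(-1)$. For the same reason, when $\Delta$ acts trivially on $R$, inflation identifies $\cC(R)$ with the complex formed with $\Sigma=\emptyset$.

\begin{lemma}\label{lem:complex}
\begin{enumerate}
\item[i)] The complex $\cC(\Lambda)$ is represented by a square matrix $A:\Lambda^r\to\Lambda^r$ in degrees $1$ and $2$, with kernel $\fS$ and cokernel $\fX$. The complex $\cC(\Lambda[\Delta])$ is represented by a lift $A_F\in M_r(\Lambda[\Delta])$ of $A$, and the map $\ker A_F\to\ker A$ is $\cor_{F/K}:\fS(F)\to\fS$.
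\item[ii)] For finite $\Lambda[\Delta]$-algebras $R$, the cup product $(x,y)\mapsto x\cup y^c$ induces $R$-bilinear pairings
\[
[\,,]:H^2(\cC(R))\times H^1(\cC(R))\longrightarrow R,
\]
compatible with change of $R$.
\item[iii)] The space $\cS=\ker(A\otimes k)$ injects into $H^1(G_{K,S},V)$, and $[\,,]$ induces a perfect pairing between $\coker(A\otimes k)$ and $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_v^-$ be the cone of $i_v$. It has cohomology only in degrees $1$ and $2$, and its $H^1$ is torsion-free by Proposition~\ref{prop:orth}. As $\Lambda$ is regular of dimension two, $U_v^-\otimes^{\mathbf L}\FF$ lies in degrees $\ge0$. As $\Lambda_\fP$ is a discrete valuation ring, $U_v^-\otimes^{\mathbf L}k$ lies in degrees $\ge1$. There are exact triangles
\[
\cC(R)\to R\Gamma(G,T_R)\to\bigoplus_{v\in S}U_v^-\otimes^{\mathbf L}R,\qquad
R\Gamma_c(G,T_R)\to\cC(R)\to\bigoplus_{v\in S}U_v\otimes R .
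\]
Since $H^0(K,\overline M)=0$, the first shows that $\cC(\FF)$ has no cohomology in degrees $\le0$. The second, with Poitou--Tate duality, shows the same in degrees $\ge3$. So the minimal free models of $\cC(\Lambda)$ and $\cC(\Lambda[\Delta])$ lie in degrees $1$ and $2$, and the latter reduces to the former.

The Euler characteristic of $R\Gamma(G,\bT)$ is $-4$. That of $\bigoplus U_v^-$ is $-3-1$. Hence $A$ is square. The first triangle and Shapiro's lemma identify the kernels in (i). The second triangle gives
\begin{equation}\label{eq:H2}
H^2(\cC(R))=\coker\Bigl(\bigoplus_{v\in S}\sL_v\otimes R\longrightarrow H^2_c(G,T_R)\Bigr).
\end{equation}
For $R=\Lambda$ this is $\fX$, by Poitou--Tate duality. This proves (i).

For $y\in H^1(\cC(R))$, cup product with $y^c$ maps $H^2_c(G,T_R)$ to $H^3_c(G,R(1))=R$. It kills the image of each $\sL_v\otimes R$ by Proposition~\ref{prop:orth}. With \eqref{eq:H2}, this gives (ii).

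The first triangle gives the injectivity in (iii). By Poitou--Tate duality, $\cS\to\coker(A\otimes k)^*$ is then injective. It is bijective because $A$ is square.
\end{proof}

\subsection{Prescribing the Bockstein pairings}

Put $B_n=\cO'/(\m')^n$. A homomorphism $\rho:\Delta\to\ZZ/p^n$ makes the ring $B_n[\varepsilon]$ of dual numbers into a $\Lambda[\Delta]$-algebra, by $\sigma\mapsto1+\rho(\sigma)\varepsilon$. The extension $0\to B_n\to B_n[\varepsilon]\to B_n\to0$ has a connecting map
\[
\beta_\rho:H^1(\cC(B_n))\longrightarrow H^2(\cC(B_n)).
\]
Fix a basis $\mathcal B$ of $\cS$ contained in $H^1(\cC(\cO'))$. Put $s=\dim\cS$ and $d=\binom s2$.

\begin{proposition}\label{prop:bockstein}
There is a basis $b_1,\dots,b_d$ of the space of alternating forms on $\cS$, taking values in $\cO'$ on $\mathcal B$, with the following property. For every $n$ there are an admissible $F_n$ and an isomorphism $(\rho_1,\dots,\rho_d):\Gal(F_n/K)\to(\ZZ/p^n)^d$ such that
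\[
[\beta_{\rho_j}x,y]=b_j(x,y)\quad\text{in }B_n,\qquad x,y\in\mathcal B,\ 1\le j\le d.
\]
\end{proposition}

\begin{proof}
Fix a generator of $\ZZ_p(1)$, and represent the elements of $\mathcal B$ by cocycles on $G_{K,S}$. Let $\Omega$ be the compositum of $K^{\rm ab}$ with the fields cut out by $T_f^*$ and $T_g^*$. It is Galois over $\QQ$.

\emph{Step 1: the forms $b_j$.} The element $\tau$ of Lemma~\ref{lem:galois} is central in $\Gal(\Omega/\QQ)$ and acts as $-1$ on $V$. So $H^1(\Omega/K,V)=0$, and $\cS$ injects into $\Hom_{G_K}(G_\Omega,V)$. Evaluation at $\gamma$ and at $\overline\gamma$ gives a $G_K$-equivariant map
\begin{equation}\label{eq:eval}
G_\Omega\longrightarrow(\cS^*\otimes V)\oplus(\cS^*\otimes V^c).
\end{equation}
The representations $V$ and $V^c$ are absolutely irreducible, and they are not isomorphic by Lemma~\ref{lem:galois}(iv). So the $k$-span of the image is $(W\otimes V)\oplus(W'\otimes V^c)$ for some subspaces $W,W'\subseteq\cS^*$. The injectivity just noted forces $W=W'=\cS^*$.

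For $\gamma,\gamma'\in G_\Omega$ and $x,y\in\cS$, put
\[
e(x,y)=\langle x(\gamma'),y(\overline\gamma)\rangle-\langle x(\gamma),y(\overline\gamma{}')\rangle,\qquad b_{\gamma,\gamma'}(x,y)=e(x,y)-e(y,x).
\]
These forms are bilinear in the images of $\gamma$ and $\gamma'$ under \eqref{eq:eval}. Substituting $(0,\lambda'\otimes v')$ and $(\lambda\otimes v,0)$ for those images gives $e=\langle v,v'\rangle\,\lambda\otimes\lambda'$. Hence the forms $b_{\gamma,\gamma'}$ span all alternating forms. Choose a basis $b_j=b_{\gamma_j,\gamma_j'}$. Put $\xi_j=\gamma_j\gamma'_j\gamma_j^{-1}(\gamma_j')^{-1}$ and $\xi_0=1$.

\emph{Step 2: a cochain that detects $b_j$.} Let $x,y\in\mathcal B$. The class $x\cup y^c\in H^2(G_{K,S},\cO'(1))$ is locally trivial by Proposition~\ref{prop:orth}. It is therefore trivial, as $p\nmid h_K$. Choose a continuous cochain $\eta$ on $G_{K,S}$ with $d\eta=x\cup y^c$, that is,
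\[
\eta(\sigma\sigma')=\eta(\sigma)+\sigma\eta(\sigma')-\langle x(\sigma),\overline\sigma\,y(\overline\sigma{}')\rangle .
\]
The cocycles $x$ and $y$ vanish at $\xi_j$ and $\overline\xi_j$. Hence $\eta(\xi_j)=\eta(\gamma_j\gamma_j')-\eta(\gamma_j'\gamma_j)=e(x,y)$, with $e$ formed from $\gamma_j,\gamma_j'$. Likewise $\eta(\overline\xi_j)=-e(y,x)$, by the symmetry of $\langle\,,\rangle$. Define
\[
\Theta(\sigma)=\eta(\sigma)+\tfrac12\langle x(\sigma),y(\overline\sigma)\rangle .
\]
Then $\Theta(\tau\xi_j)=\Theta(\tau)+\eta(\xi_j)$, and similarly for the conjugates. Thus
\begin{equation}\label{eq:theta}
\Theta(\tau\xi_j)+\Theta(\overline\tau\,\overline\xi_j)-\Theta(\tau)-\Theta(\overline\tau)=b_j(x,y).
\end{equation}

\emph{Step 3: the field $F_n$.} For $v\in S$, let $a_v$ generate the ideal $v^{h_K}$. Take a finite Galois extension $\Omega_n/\QQ$ containing $K(\mu_{p^n})$, the $p^n$-th roots of the $a_v$, and the fields cut out by $T_{B_n}$ and by the reductions of $T_f^*$, $T_g^*$ and $\psi$. Enlarge it so that, modulo $(\m')^n$, the finitely many functions $x$ and $\eta$ factor through $\Gal(\Omega_n/K)$.

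By Chebotarev's theorem, there are distinct primes $q_0,\dots,q_d\nmid Np$ with arithmetic Frobenius elements $\sigma_j$ equal to $\tau\xi_j$ on $\Omega_n$. They are auxiliary and congruent to $1$ modulo $p^n$. Let $\fq_j$ be the prime of $K$ to which $\sigma_j$ belongs.

Since $p\nmid h_K\cdot\#\cO_K^\times$, there is a character $\lambda_j:G_K\to\ZZ/p^n$ that is unramified outside $\fq_j$ and surjective on inertia at $\fq_j$. By local duality, we can scale it so that the first of the following identities holds for all unramified $\mu_{p^n}$-valued cocycles $t$:
\begin{equation}\label{eq:inv}
\inv_{\fq_j}(\lambda_j\cup t)=t(\sigma_j),\qquad \inv_{\fqb_j}(-\lambda_j^c\cup t)=t(\overline\sigma_j).
\end{equation}
The second follows by transport of structure, because $c$ acts as $-1$ on $\mu_{p^n}$.

Let $t_v$ be a Kummer cocycle of $a_v$. Global reciprocity for $\lambda_j\cup t_v$ gives
\[
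\pm h_K\,\lambda_j(\mathrm{Frob}_v)=t_v(\tau\xi_j)=t_v(\tau),
\]
with a sign that does not depend on $j$. So all the $\lambda_j$ agree on the decomposition groups at $S$. Put
\[
\rho_j=(\lambda_j-\lambda_j^c)-(\lambda_0-\lambda_0^c),\qquad 1\le j\le d.
\]
These characters factor through $\Gal(K[q_0\cdots q_d]/K)$ and vanish on the decomposition groups at $S$. Their ramification at $\fq_1,\dots,\fq_d$ shows that together they map onto $(\ZZ/p^n)^d$. Let $F_n$ be the field that they cut out. It is admissible.

\emph{Step 4: the computation.} Let $\rho=\rho_j$, and represent $x$ by a cocycle $(x,u,\mu)$ of $\cC(B_n)$. At $v\in\Sigma$ we have $d\mu_v=\res_vx$. The chosen Frobenius $\sigma$ at $v$ acts as $-1$ on $T_{B_n}$, so $\mu_v=-\frac12x(\sigma)$.

On cochains with values in $T_{B_n[\varepsilon]}$ the differential is $d-\varepsilon\,\rho\cup(\cdot)$. Hence $-\beta_\rho x$ is represented by the compactly supported cocycle $(\rho\cup x,0,(-\rho\cup\mu_v)_v)$. Take its cup product with $y^c$ and add the coboundary of $(\rho\cup\eta,0,0)$. The global component cancels. The components at $S$ are zero, since $\rho$ vanishes there. Up to a sign that depends only on conventions, we obtain
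\[
[\beta_\rho x,y]=\sum_{v\in\Sigma}\inv_v\bigl(\rho\cup(\eta-\mu_v\cup y^c)\bigr).
\]
The local cochain $\eta-\mu_v\cup y^c$ is an unramified cocycle, and its value at $\sigma$ is $\Theta(\sigma)$. The cup product of two unramified classes is zero. So by \eqref{eq:inv} the sum equals
\[
\Theta(\sigma_j)+\Theta(\overline\sigma_j)-\Theta(\sigma_0)-\Theta(\overline\sigma_0).
\]
By \eqref{eq:theta}, this is $b_j(x,y)$ in $B_n$. We absorb the sign into $b_j$.
\end{proof}

\subsection{Patching}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
View $z$ as a column vector $\mathbf z\in\Lambda^r$ with $A\mathbf z=0$. View the linear form $[\,\cdot\,,z]$ as a row vector $\mathbf w$ with $\mathbf wA=0$. For a vector or a matrix, let $\ord_\pi$ denote the least valuation of its entries, and put $e=\ord_\pi\mathbf z$. The vector $\pi^{-e}\mathbf z\in\ker A$ has non-zero image in $\cS$. By Lemma~\ref{lem:complex}(iii), it follows that $\ord_\pi\mathbf w=e$ as well.

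Let $F_n$ be as in Proposition~\ref{prop:bockstein}, and let $\Lambda_\infty=\Lambda[[Y_1,\dots,Y_d]]$. The characters $\rho_j$ identify $\Lambda[\Gal(F_n/K)]$ with $\Lambda_\infty/J_n$, where $J_n$ is generated by the elements $(1+Y_j)^{p^n}-1$. By hypothesis, $z$ lifts to $\fS(F_n)$. Lemma~\ref{lem:complex} then gives a matrix and two vectors $(A_n,\mathbf z_n,\mathbf w_n)$ over $\Lambda_\infty$ that reduce to $(A,\mathbf z,\mathbf w)$ at $Y=0$ and satisfy
\[
A_n\mathbf z_n\equiv0,\qquad \mathbf w_nA_n\equiv0\pmod{J_n}.
\]
The map $\beta_{\rho_j}$ is induced by $\partial A_n/\partial Y_j$ at $Y=0$.

The ring $\Lambda_\infty$ is compact and $J_n\to0$. So a subsequence converges to a triple $(A_\infty,\mathbf z_\infty,\mathbf w_\infty)$ lifting $(A,\mathbf z,\mathbf w)$, with $A_\infty\mathbf z_\infty=0$ and $\mathbf w_\infty A_\infty=0$. By Proposition~\ref{prop:bockstein}, the map $\cS\to\coker(A\otimes k)=\cS^*$ induced by $\partial A_\infty/\partial Y_j$ at $Y=0$ is $b_j$.

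Let $\cR$ be the localisation of $\Lambda_\infty$ at $(\pi,Y_1,\dots,Y_d)$. It is regular, hence factorial, and the graded ring of $\cR/\pi$ is $k[Y_1,\dots,Y_d]$. Row and column operations over $\cR$ bring $A_\infty$ to the form $\mathrm{diag}(1_{r-s},A')$, where $A'$ has entries in the maximal ideal. We can arrange that the linear term of $A'$ modulo $\pi$ is $\sum_jY_jb_j$. This is an alternating $s\times s$ matrix whose entries above the diagonal are independent variables.

Since $\mathbf z_\infty\ne0$, we have $\det A'=0$. The generic alternating matrix of even size is invertible, so $s$ is odd. The $i$-th principal minor of size $s-1$ of $A'$ modulo $\pi$ has initial form $\mathrm{Pf}_i^2\ne0$, where $\mathrm{Pf}_i$ is the Pfaffian obtained by deleting row and column $i$. (For $s=1$ it equals $1$.) It involves none of the variables in row $i$. So the forms $\mathrm{Pf}_i^2$ have no common factor of positive degree. Therefore the entries of $\adj A_\infty$ have no common prime factor in $\cR$.

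In particular, $A_\infty$ has rank $r-1$. Both $\mathbf z_\infty\mathbf w_\infty$ and $\adj A_\infty$ have their columns in the kernel of $A_\infty$ and their rows in its left kernel. They are thus proportional:
\[
\mathbf z_\infty\mathbf w_\infty=\delta\cdot\adj A_\infty,\qquad\delta\in\mathrm{Frac}\,\cR .
\]
By the coprimality just proved, $\delta\in\cR$. Setting $Y=0$ gives $\mathbf z\mathbf w=\delta_0\adj A$ with $\delta_0\in\Lambda_\fP$.

The left side is non-zero, so $A$ has rank $r-1$. Hence $\fS$ and $\fX$ have rank one. By the theory of elementary divisors over $\Lambda_\fP$,
\[
\length_\fP(\fX_\tors)=\ord_\pi\adj A\le\ord_\pi(\mathbf z\mathbf w)=2e .
\]
Finally, $e=\length_\fP(\fS/\Lambda z)$, because $\fS$ is saturated in $\Lambda^r$.
\end{proof}

\section{Applications to the main conjecture}

\subsection{The Euler system inclusion}

Let $F\subseteq K[m]$ be admissible. For an auxiliary prime $q$, the formula in (Z3) reduces modulo the maximal ideal to
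\[
2+8+4+4-2=16 .
\]
So the image $\mathcal P_m$ of $\prod_{q\mid m}\mathcal P_q$ in $\Lambda$ is a unit. Put
\[
z_F^\bullet=\mathcal P_m^{-1}\cor_{K[m]/F}z_m^\bullet .
\]
At each place of $F$ above $v\mid p$ the completion is $K_v$, and the pair $(z_F^\sharp,z_F^\flat)$ is geometric there by (Z1) and (Z2). Proposition~\ref{prop:geometric} and (Z3) now give
\begin{equation}\label{eq:lift}
z_F^\bullet\in\fS_\bullet(F),\qquad\cor_{F/K}z_F^\bullet=z^\bullet .
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $f$ does not have CM by $K$ and that $z^\bullet\neq0$. Then $\fS_\bullet$ and $\fX_\bullet$ have rank one, and \eqref{eq:main} holds in $\Lambda[1/p]$. It holds in $\Lambda$ if $\overline M$ is absolutely irreducible.
\end{theorem}

\begin{proof}
By \eqref{eq:lift}, the class $z^\bullet$ satisfies the hypothesis of Theorem~\ref{thm:bound}. For each $\fP$, the representation $V$ is a twist of $M\otimes_\cO k$ by a character. As $f$ does not have CM by $K$, the representation $T_f^*\otimes\overline L$ is irreducible over $K$. By Lemma~\ref{lem:galois}(iii), $V$ is then absolutely irreducible whenever $p\notin\fP$. If $\overline M$ is absolutely irreducible, the same is true at the remaining height-one prime.
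\end{proof}

\subsection{A trivial zero}\label{sec:zero}

We need the definition of the bottom class in \cite[Definitions~2.6 and~2.15, \S3.4]{ABCL}. One starts from the diagonal curve, translated at $p$ by $(u_1\eta_p,u_2\eta_p,u_3\eta_p)$. Here $\eta_p=\mathrm{diag}(p,1)$, and the second columns of the matrices $u_i\in\mathrm{GL}_2(\ZZ_p)$ are distinct in $\mathbb P^1(\FF_p)$. One removes the level at $p$ from the second factor by the degeneracy map $\pi_1$. Then $z_{1,m}$ is obtained by applying the Abel--Jacobi map and Hecke-equivariant projections. Under these, the operators $\mathrm U_p'$, $\mathrm T_p'$, $\mathrm U_p'$ on the three factors become $\alpha_f$, $a_p(g)$, $\alpha_\psi[\fpb]$, where $[\fpb]$ is the Artin symbol \cite[Proposition~3.3]{ABCL}. Using $\pi_2$ in place of $\pi_1$ gives a second class $\tilde z_{1,m}$.

The following relation is analogous to the one between Heegner points of conductors $p$ and $1$; compare \cite[\S2.1]{LeiZhao}.

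\begin{proposition}\label{prop:bottom}
Suppose that $\chi_f=\chi_g=1$, and let $F\subseteq K[m]$ be admissible. Then in $H^1(F,M)$ we have
\[
(p-1)\cor_{K[m]/F}z_{1,m}=\Bigl(a_p(g)-\frac{\alpha_f}{\alpha_\psi}-\frac{\alpha_\psi}{\alpha_f}\Bigr)\cor_{K[m]/F}\tilde z_{1,m}.
\]
\end{proposition}

\begin{proof}
The group $H^1(F,M)$ is torsion-free by Lemma~\ref{lem:galois}(i), so we may invert $p$. The centre and the diamond operators at $p$ act trivially on the three projections. We may therefore push all cycles forward to modular curves for $\mathrm{PGL}_2$, with Iwahori level at $p$ in the first and third factors.

In the adelic uniformisation, the $p$-component of a point is then a vertex $a$ or an oriented edge $(a,b)$ of the Bruhat--Tits tree. We have
\[
\pi_1(a,b)=a,\qquad\pi_2(a,b)=b,\qquad \mathrm T_p'a=\sum_{a'\sim a}a',\qquad \mathrm U_p'(a,b)=\sum_{a'\sim a,\ a'\ne b}(a',a).
\]
We write $\sum[\,\cdot\,,\cdot\,,\cdot\,]$ for the cycle traced out as a configuration in the tree varies, together with the data away from $p$, which are common to the three factors. Below, $a_1,a_2,a_3$ denote distinct neighbours of a vertex $a$. The group $\mathrm{PGL}_2(\FF_p)$ acts simply transitively on such triples. So, up to a common factor, $z_{1,m}$ and $\tilde z_{1,m}$ come from the cycles
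\[
Z=\sum_{a;a_1,a_2,a_3}[(a_1,a),a_2,(a_3,a)]\qquad\text{and}\qquad (p-1)Z_0,\quad\text{where}\quad Z_0=\sum_{a;a_1,a_3}[(a_1,a),a,(a_3,a)].
\]
Let $U_1,T_2,U_3$ be the Hecke operators on the three factors. For $i=1,3$, let $Z_i$ be obtained from $Z_0$ by replacing the middle entry with $a_i$. Then
\[
Z=T_2Z_0-Z_1-Z_3 .
\]
Summing over oriented edges, put $E_1=\sum[(a,b),a,(b,a)]$ and $E_3=\sum[(a,b),b,(b,a)]$. The formula for $\mathrm U'_p$ gives
\[
U_3E_1=Z_1,\qquad U_1E_3=Z_3,\qquad U_1E_1=U_3E_3=Z_0 .
\]
Hence $U_1Z_1=U_3Z_0$ and $U_3Z_3=U_1Z_0$. It follows that
\[
U_1U_3Z=(U_1U_3T_2-U_1^2-U_3^2)Z_0 .
\]
Now pass to cohomology classes, and note that $[\fpb]$ is trivial in $\Gal(F/K)$.
\end{proof}

\begin{theorem}\label{thm:zero}
Assume \textup{(\textbf{TZ})}. Then $z^\sharp=Xz'$ for a unique $z'\in\fS_\sharp$, and Theorem~\ref{thm:main} holds with $z'$ in place of $z^\sharp$. In particular, under its hypotheses and in the same rings,
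\[
X^2\Char_\Lambda(\fX_{\sharp,\tors})\supseteq\Char_\Lambda(\fS_\sharp/\Lambda z^\sharp)^2 .
\]
\end{theorem}

\begin{proof}
Let $F$ be admissible. By (Z2) for $n=0$ and Proposition~\ref{prop:bottom}, the image of $z_F^\sharp$ in $H^1(F,M)$ is zero. Since $H^0(F,M)=0$, there is a unique $z'_F\in H^1(F,\bT)$ with $z_F^\sharp=Xz_F'$. The quotients $H^1(K_v,\bT)/\sL_v^\sharp$ are torsion-free, so $z_F'\in\fS_\sharp(F)$.

Put $z'=z'_K$. By uniqueness and \eqref{eq:lift}, we have $\cor_{F/K}z'_F=z'$. So the proof of Theorem~\ref{thm:main} applies to $z'$. Finally, $\Char_\Lambda(\fS_\sharp/\Lambda z^\sharp)=X\Char_\Lambda(\fS_\sharp/\Lambda z')$.
\end{proof}

\subsection{A counterexample}

\begin{corollary}\label{cor:example}
Let $p=5$ and $K=\QQ(i)$. Let $f$, $g$ and $\theta_\psi$ be attached to the elliptic curves
\[
y^2+y=x^3+x^2,\qquad y^2+xy+y=x^3-x^2,\qquad y^2=x^3-x,
\]
of conductors $43$, $53$ and $32$. Then the hypotheses of \S\ref{sec:setting} hold and $\overline M$ is absolutely irreducible, but the Conjecture fails for $\bullet=\sharp$, even after inverting $p$.
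\end{corollary}

\begin{proof}
The three curves have $10$, $6$ and $8$ points over $\FF_5$. So $a_5(f)=-4$, $a_5(g)=0$ and $a_5(\theta_\psi)=-2$. The Hecke polynomials of $f$ and $\theta_\psi$ have roots $-2\pm i$ and $-1\pm2i$. We have $-2-i=i(-1+2i)$ and $-2+i=-i(-1-2i)$. Hence $\alpha_f/\alpha_\psi=\pm i$, and (\textbf{TZ}) holds.

The first curve has discriminant $-43$, so inertia at $43$ acts on its $5$-torsion through a group of order $5$. It has $a_3(f)=-2$, and $Y^2+2Y+3$ is irreducible over $\FF_5$. The image of $G_\QQ$ is thus irreducible and of order divisible by $5$, so it contains $\mathrm{SL}_2(\FF_5)$. This group is perfect, so the image of $G_K$ contains it too. By Lemma~\ref{lem:galois}(iii), $\overline M$ is absolutely irreducible.

If $z^\sharp$ is torsion, the Conjecture fails. If it is not, Theorem~\ref{thm:zero} shows that the orders of vanishing at $X=0$ of the two sides of the conjectured equality differ by at least two.
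\end{proof}

The conductors in this example are pairwise coprime, so every finite local root number of the triple product is $+1$. The argument also applies to every choice of the level $N$ and of the projections that define the classes. So the failure is due neither to a root number nor to the choice of tame test vectors. Under (\textbf{TZ}), the natural candidate for an equality is the class $z^\sharp/X$.

\end{document}
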